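\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\df}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\ZZ}[4]{\bZ^{#1}{}_{#2}{}^{#3}{}_{#4}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\textbf{Classification of Back-reaction Terms and Solutions with an Electric Part in Macroscopic Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known solutions of macroscopic gravity assume that the electric part of the connection correlation vanishes, and their back-reaction resembles spatial curvature. We show that this assumption forces the equation of state $p=-\rho/3$ on every averaged geometry. Under it, we find all back-reaction terms with spherical, plane or hyperbolic symmetry. The term of Agashe and Ishak is the only one when the flow accelerates. For geodesic flow their constant becomes an arbitrary function, which enlarges the Lema\^{\i}tre-Tolman-Bondi family and breaks Birkhoff's theorem. We then construct and classify solutions with a non-zero electric part. These give arbitrary rotation curves, and a back-reaction that acts as pressureless matter in a flat Friedmann universe. Two of the solutions are shown to satisfy the affine deformation equations as well. One is an Einstein-de Sitter universe in which back-reaction supplies three quarters of the density. The other is a vacuum family with a free function of four variables.
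\end{abstract}

\section{Introduction}

The Einstein equations are non-linear, so a geometry that solves them on small scales need not solve them once it has been smoothed. The mismatch is called back-reaction. Zalaletdinov's macroscopic gravity (MG) \cite{zala1,zala2} describes it covariantly by a correction term $C$ in the averaged field equations. This term is a contraction of the connection correlation $Z$, a tensor with 396 independent components that obeys differential and quadratic constraints of its own.

For a flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) geometry, $C$ was found to act as spatial curvature \cite{cpz,hoogen}. Perturbations of this solution were studied in \cite{clifton,almost}, Bianchi I geometries in \cite{wi}, and static spherical geometries in \cite{hoogenss}. Agashe and Ishak \cite{ai} treated non-static spherical and plane symmetry by computer algebra and obtained
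\begin{equation}\label{old}
C^\alpha{}_\beta=\frac{\B}{R^2}\diag(1,1,0,0),\qquad \B=\text{constant},
\end{equation}
where $R$ is the area radius. To our knowledge, all of these solutions set the electric part of $Z$ to zero, which disposes of the quadratic constraint. Van den Hoogen \cite{hoogenss} asked whether the electric part could alter galactic rotation curves or explain cosmic acceleration. Clifton, Coley and van den Hoogen \cite{clifton} left open whether there are FLRW solutions that do not behave as curvature.

In this paper, we solve the constraints analytically, using a formula that builds $Z$ from two Codazzi tensors. The results are as follows.
\begin{enumerate}
\item With no electric part, the back-reaction has zero active gravitational mass on every geometry (Theorem \ref{t1}).
\item On any space-time with a non-null totally geodesic foliation, we find all corrections for which $Z$ is divisible by the normal 1-form (Theorem \ref{t2}). This includes all purely electric correlations on static space-times.
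\item Under the hypotheses of \cite{ai}, and more generally, we find all spherical, plane and hyperbolic corrections (Theorem \ref{t3}). Equation \eqref{old} is complete for accelerating flow, but it misses a free function for dust.
\item The full MG system does not determine the evolution of the metric, even in vacuum (Theorem \ref{t4}).
\item In flat FLRW, the correlations that satisfy the quadratic constraint term by term give exactly two kinds of back-reaction, curvature and dust (Theorems \ref{t5} and \ref{t6}).
\end{enumerate}

Section \ref{s2} sets out the equations and the construction. Section \ref{s3} treats geometries without symmetry, and section \ref{s4} the symmetric ones. Sections \ref{s5}, \ref{s6} and \ref{s7} take the source to be vacuum, dust and a perfect fluid. Section \ref{s8} discusses what remains open.

We use the sign conventions of \cite{ai}, with signature $(-,+,+,+)$ and $\kappa=8\pi$. The macroscopic metric is $G$, and $e_\alpha$ is an orthonormal frame with dual coframe $e^\alpha$. The Levi-Civita connection forms of $G$ are $\omega^\alpha{}_\beta$, its curvature forms are $\bM^\alpha{}_\beta$, and its exterior covariant derivative is $D$. Contraction of a form with a vector $v$ is written $\iota_v$. All fields are smooth.

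\section{The Macroscopic Gravity Equations and a Method of Solution}\label{s2}

As in the works cited above, the averaged metric and its averaged inverse are identified with $G$ and $G^{-1}$, and higher order correlations are set to zero. We regard the connection correlation as the 2-form $\ZZ{\alpha}{\beta}{\mu}{\nu}=Z^\alpha{}_{\beta\gamma}{}^\mu{}_{\nu\sigma}\,\df x^\gamma\wedge\df x^\sigma$. Its linear constraints \cite{hoogen,ai} are
\begin{subequations}\label{lin}
\begin{align}
\ZZ{\alpha}{\beta}{\mu}{\nu}&=-\ZZ{\mu}{\nu}{\alpha}{\beta},\label{anti}\\
\ZZ{\alpha}{\beta}{\mu}{\nu}\wedge e^\beta&=0,\label{cyc}\\
\ZZ{\alpha}{\alpha}{\mu}{\nu}&=0,\label{trace}\\
D\ZZ{\alpha}{\beta}{\mu}{\nu}&=0.\label{closed}
\end{align}
\end{subequations}
The integrability condition listed in \cite{ai} is $D^2\bZ=0$, and so follows from \eqref{closed}. There is also a quadratic constraint, equation (25) of \cite{hoogen}. We only need the fact that each of its six terms is a contraction of a wedge product of two components of $\bZ$. We call $\bZ$ \emph{admissible} if it satisfies \eqref{lin} and the quadratic constraint. This is the level at which \cite{ai} works.

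The full theory asks for one more thing. The averaged curvature is $\bM-\bQ$, where $\bQ^\alpha{}_\beta=\ZZ{\epsilon}{\beta}{\alpha}{\epsilon}$, and it must be the curvature of some torsion-free connection $\Pi$. This is the content of the differential equation for the affine deformation tensor, and the accompanying algebraic equation then follows from the Bianchi identities \cite{clifton}. We call a solution \emph{complete} if such a $\Pi$ exists.

The field equations are $E^\epsilon{}_\gamma=\kappa T^\epsilon{}_\gamma+C^\epsilon{}_\gamma$, where $E$ is the Einstein tensor of $G$. In our notation, the correction term of \cite{ai} reads
\begin{equation}\label{C}
C^\epsilon{}_\gamma=P^\epsilon{}_\gamma-\tfrac12\delta^\epsilon_\gamma\tr P,\qquad
P^\epsilon{}_\gamma=\bW^{\alpha\epsilon}(e_\alpha,e_\gamma),\qquad
\bW^{\alpha\mu}=-G^{\beta\nu}\ZZ{\alpha}{\beta}{\mu}{\nu}.
\end{equation}
Here $\bW^{\alpha\mu}$ is antisymmetric and $D\bW=0$. Thus $C$ is built from $\bW$ exactly as $E$ is built from $\bM$, and contracting $D\bW=0$ twice gives $\nabla_\epsilon C^\epsilon{}_\gamma=0$. The field equations require $P$ to be symmetric, which we assume throughout. We write $\rho_g$ and $p_g$ for the energy density and mean pressure of $C/\kappa$.

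\subsection{Degenerate Correlations}

We call $\bZ$ \emph{degenerate} if the wedge product of any two of its components vanishes. The quadratic constraint then holds term by term. The non-zero components are decomposable 2-forms, so they represent lines in projective 3-space, and these lines meet in pairs. Such lines either lie in a common plane or pass through a common point. Hence $\bZ$ is degenerate at a point exactly when
\begin{equation}\label{deg}
\iota_v\bZ=0\ \text{ for a vector } v\neq0,\qquad\text{or}\qquad \xi\wedge\bZ=0\ \text{ for a 1-form }\xi\neq0 .
\end{equation}
A vanishing electric part is the first case, with $v$ equal to the 4-velocity $u$.

In the first case \eqref{C} gives $Pv=0$. In the second, $\bW=\xi\wedge w$ and $P^\epsilon{}_\gamma=\xi_\alpha w^{\alpha\epsilon}{}_\gamma-w^{\alpha\epsilon}{}_\alpha\xi_\gamma$. It follows that $\xi_\epsilon P^\epsilon{}_\gamma=\frac12\xi_\gamma\tr P$, that is, $\xi_\epsilon C^\epsilon{}_\gamma=0$.

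\subsection{Correlations from Codazzi Tensors}

Let $\sigma$ and $\tau$ be totally symmetric tensors of ranks two and four. We read them as 1-forms $\sigma_\alpha=\sigma_{\alpha\gamma}e^\gamma$ and $\tau_{\alpha\beta\mu}=\tau_{\alpha\beta\mu\gamma}e^\gamma$, and put $\lambda_\beta=\tau^\alpha{}_{\alpha\beta}$. They are called Codazzi tensors when $D\sigma=0$ and $D\tau=0$ \cite{besse,lsw}. Define $\bZ[\tau,\sigma]$ by
\begin{equation}\label{Z}
\ZZ{\alpha}{\beta}{\mu}{\nu}=\tau^\mu{}_{\beta\nu}\wedge\sigma^\alpha-\tau^\alpha{}_{\beta\nu}\wedge\sigma^\mu
+\tau^{\alpha\mu}{}_\beta\wedge\sigma_\nu-\tau^{\alpha\mu}{}_\nu\wedge\sigma_\beta
+G^{\alpha\mu}(\lambda_\nu\wedge\sigma_\beta-\lambda_\beta\wedge\sigma_\nu).
\end{equation}
Equation \eqref{anti} holds by inspection. In every term the index $\beta$ sits on one of $\tau,\lambda,\sigma$, and by symmetry each of these has zero wedge product with $e^\beta$. This gives \eqref{cyc}. Contracting $\alpha$ with $\beta$ gives
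\[
\tau^\mu{}_{\alpha\nu}\wedge\sigma^\alpha-\lambda_\nu\wedge\sigma^\mu+\lambda^\mu\wedge\sigma_\nu-\tau^{\alpha\mu}{}_\nu\wedge\sigma_\alpha+\lambda_\nu\wedge\sigma^\mu-\lambda^\mu\wedge\sigma_\nu=0,
\]
which is \eqref{trace}. Taking the other two contractions and using the Leibniz rule, we obtain the following.

\begin{lemma}
The form $\bZ[\tau,\sigma]$ satisfies \eqref{anti}--\eqref{trace}, and
\begin{equation}\label{WQ}
\bW^{\alpha\mu}=\lambda^\alpha\wedge\sigma^\mu-\lambda^\mu\wedge\sigma^\alpha,\qquad
\bQ^\alpha{}_\beta=2\tau^\alpha{}_{\beta\epsilon}\wedge\sigma^\epsilon-2\lambda_\beta\wedge\sigma^\alpha .
\end{equation}
It satisfies \eqref{closed} if all components of $D\tau\wedge\sigma$ and $\tau\wedge D\sigma$ vanish.
\end{lemma}

This $\bW$ is a Kulkarni-Nomizu product, and it is classical that such a product of Codazzi tensors obeys the Bianchi identity. The role of \eqref{Z} is to lift it to a full connection correlation.

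\section{Solutions without Symmetry}\label{s3}

\subsection{Correlations Annihilated by a Vector}

Suppose that $\bZ$ satisfies \eqref{lin} and $\iota_v\bZ=0$, for a nowhere vanishing vector field $v$. Let $\mathcal N$ be the set of vector fields $w$ with $\ZZ{\alpha}{\beta}{\mu}{\nu}w^\beta=0$. Applying $\iota_v$ to \eqref{cyc} shows that $v\in\mathcal N$. If $w\in\mathcal N$, then \eqref{closed} gives $\ZZ{\alpha}{\beta}{\mu}{\nu}\wedge Dw^\beta=0$, and applying $\iota_v$ shows that $\nabla_vw\in\mathcal N$.

Next, evaluate \eqref{cyc} on $(e_\alpha,w,e_\rho)$ and sum over $\alpha$. One of the three terms vanishes by \eqref{trace}, and another because $w\in\mathcal N$. What remains is $\ZZ{\alpha}{\rho}{\mu}{\nu}(e_\alpha,w)=0$. Hence $Pw=0$ for every $w\in\mathcal N$.

Now let $v=u$ be a unit time-like field. From $Pu=0$ we get $\kappa\rho_g=\frac12\tr P=-3\kappa p_g$, and there is no energy flux.

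Suppose that $u$, $\nabla_uu$ and $\nabla_u\nabla_uu$ are independent at a point, and let $n$ be their unit normal. Then $\ZZ{\alpha}{\beta}{\mu}{\nu}=-\bW^{\alpha\mu}n_\beta n_\nu$ there, and \eqref{trace} gives $n_\alpha\bW^{\alpha\mu}=0$. So $n_\epsilon P^\epsilon{}_\gamma=0$. Since $P$ is symmetric and also annihilates $n^\perp$, it vanishes.

Suppose instead that $u$ is geodesic and irrotational. Take a frame with $e_0=u$ that is parallel along $u$, and let $K_{ij}=\nabla_ju_i$ have trace $\Theta$. Write $\bW^{ij}=-\frac12\epsilon^{ijk}X_{kl}\,\epsilon_{lmn}e^m\wedge e^n$. Then $P_{ij}=X_{ji}-\delta_{ij}\tr X$, so $X$ is symmetric, $C_{ij}=X_{ij}$ and $C^0{}_0=\tr X$. The equation $\iota_uD\bW=0$ says that $\pounds_u\bW^{ij}=0$. Since $\pounds_ue^i=K^i{}_je^j$, this reads
\[
\dot X=X(K-\Theta).
\]
Transposing shows that $X$ commutes with $K$, and hence with $\dot X$. On the open dense set where the multiplicities of its eigenvalues are locally constant, the eigenspaces of $X$ are therefore parallel along $u$, and we can choose the frame to diagonalise $X$. We have proved the following.

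\begin{theorem}\label{t1}
If $\bZ$ satisfies \eqref{lin} and $\iota_v\bZ=0$, then $P$ annihilates $v,\ \nabla_vv,\ \nabla_v\nabla_vv,\dots$. If the electric part relative to $u$ vanishes, then on any macroscopic geometry:
\begin{enumerate}
\item[(a)] $\rho_g+3p_g=0$, and the Raychaudhuri equation for $u$ receives no correction;
\item[(b)] $C=0$ wherever $u$, $\nabla_uu$ and $\nabla_u\nabla_uu$ are linearly independent;
\item[(c)] if $u$ is geodesic and irrotational, then locally on an open dense set
\[
C^{\alpha\beta}=\sum_{i=1}^3\mu_i\,(e_i^\alpha e_i^\beta-u^\alpha u^\beta),
\]
with the $e_i$ parallel along $u$. Where $\mu_i\ne0$, one has $Ke_i=K_ie_i$ and $\dot\mu_i=-(\Theta-K_i)\mu_i$.
\end{enumerate}
\end{theorem}

Part (a) makes exact the equation of state found to first order around FLRW in \cite{clifton}. In part (c) the back-reaction is a sum of three orthogonal clouds of strings in the sense of Letelier \cite{letelier}. The Bianchi I correction of \cite{wi} is the homogeneous case.

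\subsection{Correlations Divisible by a 1-Form}

A space-time foliated by non-null totally geodesic hypersurfaces has the local form
\begin{equation}\label{fol}
\df s^2=\varepsilon N^2\df x^2+h,\qquad \varepsilon=\pm1 .
\end{equation}
Here the leaf metric $h$ is independent of $x$, and $N>0$ may depend on all coordinates. Let $n=N^{-1}\partial_x$ be one of the frame vectors, and let $i,j$ label the others. The connection forms $\omega^i{}_n$ are multiples of $\df x$.

Suppose that $\bZ$ satisfies \eqref{lin} and $\df x\wedge\bZ=0$. Write $\bW^{ni}=\df x\wedge\sigma^i$, with $\sigma^i=\sigma^i{}_je^j$. Then \eqref{C} gives
\[
P^i{}_j=\sigma^i{}_j/N,\qquad P^n{}_j=0,\qquad P^n{}_n=\tr\sigma/N .
\]
So $\sigma$ is symmetric and
\begin{equation}\label{Cfol}
Cn=0,\qquad C^i{}_j=\frac1N\left(\sigma^i{}_j-\delta^i_j\tr\sigma\right).
\end{equation}
Moreover, $0=D\bW^{ni}=-\df x\wedge(\df\sigma^i+\omega^i{}_j\wedge\sigma^j)$, so $\sigma$ is a Codazzi tensor on each leaf.

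Conversely, take such a $\sigma$ and extend it by zero along $n$. Then $\df x\wedge D\sigma=0$. The totally symmetric tensor $\tau_{\alpha\beta\mu}=\varepsilon n_\alpha n_\beta n_\mu\,\df x$ has $D\tau=0$ and trace $\lambda_\beta=n_\beta\,\df x$. By the Lemma, $\bZ_1=\bZ[\tau,\sigma]$ satisfies \eqref{lin}. It is divisible by $\df x$, hence admissible, and it has
\begin{equation}\label{Wfol}
\bW^{\alpha\mu}=\df x\wedge(n^\alpha\sigma^\mu-n^\mu\sigma^\alpha).
\end{equation}

\begin{theorem}\label{t2}
On the geometry \eqref{fol}, a symmetric tensor $C$ is the correction term of an admissible correlation with $\df x\wedge\bZ=0$ if and only if it has the form \eqref{Cfol}, with $\sigma$ a Codazzi tensor on each leaf.
\end{theorem}

For a static space-time with $x=t$, the condition $\df t\wedge\bZ=0$ says that $\bZ$ is purely electric.

We shall need some freedom in $\bQ$. Suppose that $\sigma$ is the trace of a totally symmetric rank four tensor $\chi$ that is Codazzi on each leaf. Then $\bZ_2=\bZ[\chi,\lambda]$, with $\lambda_\beta=n_\beta\,\df x$, also satisfies \eqref{lin}, is divisible by $\df x$, and gives \eqref{Wfol}. For any constant $s$, the correlation $(1-s)\bZ_1+s\bZ_2$ is therefore admissible and has the same correction term. By \eqref{WQ}, it has
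\begin{equation}\label{Qfol}
\bQ^\alpha{}_\beta=2\,\df x\wedge\left[s\,n^\alpha\sigma_\beta-(1-s)\,\sigma^\alpha n_\beta\right].
\end{equation}

\section{Spherical, Plane and Hyperbolic Symmetry}\label{s4}

Consider the line element
\begin{equation}\label{g3}
\df s^2=-N^2\df t^2+L^2\df r^2+R^2\df\Sigma_k^2 ,
\end{equation}
where $N,L,R>0$ depend on $(t,r)$, and $\df\Sigma_k^2$ has constant curvature $k=1,0,-1$. We call the $(t,r)$ surface the base. Indices $a,b$ refer to it, and indices $A,B$ to the symmetry orbits. Let $\vartheta^A=e^A/R$ and $R_a=\nabla_aR$. Then $\omega^A{}_a=R_a\vartheta^A$ and $\omega^a{}_A=-R^a\vartheta^A$.

Let $v$ be a nowhere vanishing vector field on the base, of any causal character. Suppose that $\bZ$ satisfies \eqref{lin} and $\iota_v\bZ=0$. We assume that $C$ shares the symmetry of the metric, as the field equations demand for a symmetric source. No symmetry is assumed for $\bZ$. Then $P$ has no mixed components, and we can define a symmetric tensor $S$ and a function $\B$ on the base by
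\begin{equation}\label{Pg3}
P^a{}_b=-\frac2RS^a{}_b,\qquad P^A{}_B=-\left(\frac{\tr S}{R}+\frac{\B}{R^2}\right)\delta^A_B .
\end{equation}
Equivalently,
\begin{equation}\label{Cg3}
C^a{}_b=\frac{\B}{R^2}\delta^a_b+\frac2R\left(\delta^a_b\tr S-S^a{}_b\right),\qquad C^A{}_B=\frac{\tr S}{R}\,\delta^A_B .
\end{equation}
From $Pv=0$ we have $Sv=0$.

Since $\iota_v\bW=0$, no component of $\bW$ contains $e^0\wedge e^1$. In particular,
\[
\bW^{Aa}=\vartheta^B\wedge w^{Aa}{}_B+(\cdots)\,\vartheta^2\wedge\vartheta^3,
\]
where the $w^{Aa}{}_B$ are combinations of $e^0$ and $e^1$. Comparing \eqref{C} with \eqref{Pg3} gives $w^{Aa}{}_A=-2S^a$, where $S^a=S^a{}_be^b$.

Now take the $e^0\wedge e^1\wedge\vartheta^B$ part of $D\bW^{Aa}=0$. Every connection form with an orbit index contains a $\vartheta$, so it does not contribute. Hence $\df w^{Aa}{}_B+\omega^a{}_b\wedge w^{Ab}{}_B=0$ along the base. Contracting $A$ with $B$ shows that $S$ is a Codazzi tensor of the base.

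Finally, conservation of $C$ reads $\nabla_a(R^2C^a{}_b)=2RR_b\,C^2{}_2$, with derivatives taken on the base. Inserting \eqref{Cg3},
\[
\nabla_b\B-2S_{ab}R^a+2R\left(\nabla_b\tr S-\nabla_aS^a{}_b\right)=0 .
\]
The last bracket vanishes by the Codazzi equation. Altogether,
\begin{equation}\label{cond}
S_{ab}v^b=0,\qquad \nabla_cS_{ab}=\nabla_bS_{ac},\qquad \nabla_b\B=2S_{ab}R^a .
\end{equation}

These conditions are also sufficient. Let $\pi_{\alpha\beta}$ be the projector onto the orbits, extend $\vartheta^\alpha$ by $\vartheta^a=0$, and put
\begin{equation}
\tau_{\alpha\beta\mu}=\tfrac14\left(\pi_{\alpha\beta}\vartheta_\mu+\pi_{\beta\mu}\vartheta_\alpha+\pi_{\mu\alpha}\vartheta_\beta\right),\qquad
\sigma^a=-S^a,\qquad \sigma^A=-\tfrac12\B\,\vartheta^A .
\end{equation}
Both tensors are totally symmetric, and the trace of $\tau$ is $\vartheta$. We have $D\vartheta^\alpha=0$ and $D\pi_{\alpha\beta}=-R_\alpha\vartheta_\beta-R_\beta\vartheta_\alpha$. The terms of $D\tau$ therefore cancel in pairs. By \eqref{cond},
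\[
D\sigma^a=-\left(\df S^a+\omega^a{}_b\wedge S^b\right)=0,\qquad D\sigma^A=\left(R_aS^a-\tfrac12\df\B\right)\wedge\vartheta^A=0 .
\]
So $\bZ[\tau,\sigma]$ satisfies \eqref{lin}. It is annihilated by $v$, hence admissible. From \eqref{WQ} we get $\bW^{ab}=0$, $\bW^{Aa}=-\vartheta^A\wedge S^a$ and $\bW^{AB}=-\B\,\vartheta^A\wedge\vartheta^B$, which reproduce \eqref{Pg3}.

For $v=u=N^{-1}\partial_t$, the first condition in \eqref{cond} gives $S^0=0$ and $S^1=b\,\df r$ for some function $b$. Let a dot and a prime denote $\partial_t$ and $\partial_r$. With $\omega^0{}_1=(N'/L)\,\df t+(\dot L/N)\,\df r$, the Codazzi equation becomes $\dot b=0$ and $bN'=0$. We arrive at the classification.

\begin{theorem}\label{t3}
On the geometry \eqref{g3}, an invariant symmetric tensor $C$ is the correction term of an admissible correlation with $\iota_v\bZ=0$ if and only if \eqref{Cg3} and \eqref{cond} hold. In particular, the corrections with vanishing electric part are exactly
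\begin{equation}\label{new}
C^\alpha{}_\beta=\frac{\B(r)}{R^2}\diag(1,1,0,0)+\frac{b(r)}{RL}\diag(2,0,1,1),\qquad bN'=0,\qquad \B'=\frac{2bR'}{L}.
\end{equation}
\end{theorem}

If a worldline of $u$ accelerates at any time, then $b=0$ along it. In a region filled by such worldlines we recover \eqref{old}, now with a proof that nothing else is possible. Dust, however, moves on geodesics, and there $b$ need not vanish.

\subsection{The Field Equations for Geodesic Flow}

Take a comoving perfect fluid, with $N=1$ and $R'>0$. The equation $E^0{}_1=0$ gives $L=R'/F(r)$. The last condition in \eqref{new} is then $\B'=2bF$, so $\B(r)$ is arbitrary, and
\[
C^0{}_0=\frac{(R\B)'}{R^2R'},\qquad C^1{}_1=\frac{\B}{R^2},\qquad C^2{}_2=\frac{\B'}{2RR'} .
\]
The Einstein tensor is given by the same three expressions, with $\B$ replaced by $F^2-k-\dot R^2$ in the first, and by $F^2-k-\dot R^2-2R\ddot R$ in the other two. Putting $\K(r)=k+\B-F^2$, the field equations become
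\begin{equation}\label{geo}
\left[R(\dot R^2+\K)\right]'=\kappa\rho R^2R',\qquad 2R\ddot R+\dot R^2+\K=-\kappa pR^2,\qquad p'=0 .
\end{equation}
For $p=0$, the solutions are
\begin{equation}\label{ltb}
\df s^2=-\df t^2+\frac{R'^2\,\df r^2}{k+\B(r)-\K(r)}+R^2\df\Sigma_k^2,\qquad
\dot R^2=\frac{2m(r)}{R}-\K(r),\qquad \kappa\rho=\frac{2m'}{R^2R'},
\end{equation}
together with $\ddot R=-m/R^2$.

\section{Vacuum}\label{s5}

\subsection{Failure of Birkhoff's Theorem}

Within the class \eqref{old}, a generalised Birkhoff theorem holds \cite{ai}. It does not extend to \eqref{new}. Take $m$ constant in \eqref{ltb}, so that $T=0$. Then
\[
R^aR_a=k+\B(r)-\frac{2m}{R}.
\]
A Killing vector tangent to the base must preserve $R$ and $R^aR_a$, and hence also $\B$. Where $\dot R\B'\ne0$, the functions $R$ and $\B$ are independent, so there is no such Killing vector. These are non-static vacuum solutions with vanishing electric part.

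\subsection{Complete Solutions with an Arbitrary Lapse}

Let $\varphi$ be any function on $\mathbb R^4$ for which $N=1+\Delta\varphi$ is positive, where $\Delta$ is the flat spatial Laplacian. Consider
\begin{equation}\label{lapse}
\df s^2=-N^2\df t^2+\delta_{ij}\,\df x^i\df x^j .
\end{equation}
This has the form \eqref{fol} with $x=t$. Its connection forms are $\omega^0{}_i=\partial_iN\,\df t$ and $\omega^i{}_j=0$. Its only curvature is $\bM^{0i}=-\df t\wedge\partial_i\partial_jN\,\df x^j$.

On the flat leaves,
\[
\sigma_{ij}=-\partial_i\partial_jN,\qquad \chi_{ijkl}=-\partial_i\partial_j\partial_k\partial_l\varphi
\]
are Codazzi tensors, and $\sigma$ is the trace of $\chi$. Choose $s=\frac12$. Equations \eqref{Wfol} and \eqref{Qfol} then give $\bW=\bM$ and $\bQ=\bM$. The first of these says that $C=E$, so the vacuum field equations hold. The second says that the averaged curvature vanishes, so we can take $\Pi$ to be the flat connection of the coordinates.

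\begin{theorem}\label{t4}
Every metric \eqref{lapse} with $N=1+\Delta\varphi>0$ is a complete vacuum solution of macroscopic gravity.
\end{theorem}

If $\varphi\ne0$ has compact support, the metric is not flat. Yet outside a compact set it is Minkowski space, with vanishing correlation and affine deformation. Initial data therefore do not determine the solution. Codazzi tensors also appear as sources in Cotton gravity \cite{mm}, where a similar loss of predictivity was pointed out in \cite{cn}.

Locally every positive lapse occurs, since Poisson's equation is locally solvable. For $N=N(r)$, the speed of circular orbits is given by $V^2=rN'/N$. Thus $N\propto r^{V^2}$ gives an exactly flat rotation curve in vacuum. The term \eqref{old} cannot do this: its static vacuum solution has $N^2=1+\B-2m/r$, for which $V^2$ falls as $1/r$.

\section{Dust}\label{s6}

Equation \eqref{ltb} with $k=1$ is the general MG Lema\^{\i}tre-Tolman-Bondi solution with vanishing electric part. The solution of \cite{ai} is the subcase of constant $\B$. The function $R$ evolves as in general relativity, with curvature function $\K(r)$. The radial geometry is instead governed by $\K(r)-\B(r)$, which can be chosen independently on every shell. The redshift along incoming radial rays satisfies
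\[
\frac{\df r}{\df z}=\frac{\sqrt{1+\B(r)-\K(r)}}{(1+z)\dot R'} ,
\]
so the new function affects distances.

The extra freedom also repairs two defects of \eqref{old}. A non-zero constant $\B$ makes $C$ diverge at the centre, whereas $\B=O(r^2)$ keeps it bounded when $R'>0$ there. Also, \eqref{old} is anisotropic, so it cannot contain the FLRW solution of \cite{cpz,hoogen}. With $R=a(t)r$ and $\B=\B_0r^2$, equation \eqref{new} gives $C^\alpha{}_\beta=\B_0a^{-2}\diag(3,1,1,1)$, which is that correction term.

When $R'=0$, equation \eqref{new} forces $\B$ to be constant and leaves $b(r)$ free. The Kantowski-Sachs type solutions of \cite{ai} have $b=0$.

\section{Perfect Fluid}\label{s7}

\subsection{Static Solutions}

With vanishing electric part, $b=0$ wherever $N'\neq0$. The modified Tolman-Oppenheimer-Volkoff equation of \cite{ai} is therefore the general one there. Purely electric correlations behave very differently.

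Take $k=1$ and $R=r$, and choose any density $\rho(r)$ and any lapse $N(r)$. Define $L$ and $p$ by
\[
L^{-2}=1-\frac{2m(r)}{r},\qquad 2m'=\kappa\rho r^2,\qquad p'=-(\rho+p)\frac{N'}{N}.
\]
Then $C=E-\kappa T$ is conserved and $Cu=0$. Define $\sigma^i{}_j=\diag(\sigma_1,\sigma_2,\sigma_2)$ by \eqref{Cfol}, with $x=t$. Conservation of $C$ says that $\sigma^i{}_j-\delta^i_j\tr\sigma$ is divergence-free on the slices, which is the single equation
\[
(r\sigma_2)'=\sigma_1 .
\]
For a spherically symmetric $\sigma$, this is the whole Codazzi equation. By Theorem \ref{t2}, $C$ comes from an admissible correlation.

Hence any static spherical density profile is compatible with any rotation curve. This answers the question about rotation curves in \cite{hoogenss} at the level of admissible correlations, and Theorem \ref{t4} answers it for complete solutions with flat slices.

\subsection{Non-Static Solutions}

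Let $\df s^2=-\df t^2+a^2(\df x^2+\df y^2+\df z^2)$, with $H=\dot a/a\ne0$. Let $\bZ$ be admissible and degenerate, with no symmetry assumed, and let $C$ be homogeneous and isotropic. Then
\[
P^\alpha{}_\beta=\tfrac{\kappa}{2}\diag(-\rho_g-3p_g,\ \rho_g-p_g,\ \rho_g-p_g,\ \rho_g-p_g).
\]
By the two cases of \eqref{deg}, either $P$ or $C$ is singular at each point. If $\rho_g$ vanishes identically, then so does $p_g$, by conservation. Otherwise, on an interval where $\rho_g\neq0$, the continuous ratio $p_g/\rho_g$ takes values in $\{-\frac13,0,1\}$ and so is constant. Conservation makes $\rho_g$ a power of $a$, so it never vanishes.

The value $1$ cannot occur. In that case $C$ is invertible, so $\bZ$ has a kernel vector at every point. On an open set where the kernel has constant dimension, we can choose this vector $v$ smoothly. Theorem \ref{t1} then makes both $v$ and $\nabla_vv$ orthogonal to $u$. This contradicts $u\cdot\nabla_vv=-H\,v\cdot v\neq0$.

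The value $-\frac13$ is given by \eqref{new}, with $k=0$, $L=R=a$ and $b=\B$. To obtain the value $0$, use the leaves $x=\text{constant}$, for which $N=a$. For a constant $\mu$, put
\begin{equation}\label{sig}
\sigma=\frac{\mu}{2a^2}\left(\df t^2+a^2\df y^2+a^2\df z^2\right).
\end{equation}
With $y^A=(y,z)$, its frame components are $\sigma^0=-(\mu/2a^2)\,\df t$ and $\sigma^A=(\mu/2a)\,\df y^A$. On a leaf, $\omega^0{}_A=\omega^A{}_0=\dot a\,\df y^A$, so $D\sigma^0=0$ and
\[
D\sigma^A=-\frac{\mu\dot a}{2a^2}\left(\df t\wedge\df y^A+\df y^A\wedge\df t\right)=0 .
\]
Theorem \ref{t2} applies, and \eqref{Cfol} gives $C^\alpha{}_\beta=\diag(-\mu/a^3,0,0,0)$.

\begin{theorem}\label{t5}
On a flat FLRW geometry with $H\neq0$, the homogeneous and isotropic corrections of degenerate admissible correlations are exactly those with
\[
p_g=-\tfrac13\rho_g\propto a^{-2},\qquad\text{or}\qquad p_g=0,\quad \rho_g\propto a^{-3}.
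\]
\end{theorem}

In the second case the back-reaction enters the Friedmann equations as cold matter, with any amplitude. By Theorem \ref{t1}, this requires a non-zero electric part.

\subsection{A Complete Einstein-de Sitter Solution}

We finally solve the affine deformation equations for one such model. The tensor \eqref{sig} is the trace of the totally symmetric tensor $\chi$ whose non-zero frame components are, up to permutations,
\[
\chi_{0000}=-c,\qquad \chi_{00AB}=c\,\delta_{AB},\qquad \chi_{ABCD}=c\,(\delta_{AB}\delta_{CD}+\delta_{AC}\delta_{BD}+\delta_{AD}\delta_{BC}),
\]
where $c=\mu/6a^2$. On a leaf, $\df(ce^A)=-Hc\,e^0\wedge e^A$ and $\omega^0{}_A=He^A$. Therefore
\[
D\chi_{00A}=(-1+2-1)Hc\,e^0\wedge e^A=0,\qquad D\chi_{ABC}=(-1+1)H\,e^0\wedge\chi_{ABC}=0,
\]
while $D\chi_{000}$ and $D\chi_{0AB}$ vanish by symmetry. So \eqref{Qfol} is available. In coordinate components it gives
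\begin{equation}\label{Qeds}
\begin{aligned}
\bQ^x{}_0&=\frac{s\mu}{a^3}\,\df x\wedge\df t, &\qquad \bQ^x{}_A&=\frac{s\mu}{a}\,\df x\wedge\df y^A,\\
\bQ^0{}_x&=\frac{(1-s)\mu}{a}\,\df x\wedge\df t, &\qquad \bQ^A{}_x&=-\frac{(1-s)\mu}{a}\,\df x\wedge\df y^A .
\end{aligned}
\end{equation}

Consider a torsion-free connection whose only coordinate components are $\Pi^0{}_{ii}=\beta_i(t)$ and $\Pi^i{}_{0i}=\Pi^i{}_{i0}=\gamma_i(t)$, with no summation. Its non-zero curvature forms, with indices $(0,i)$, $(i,0)$ and $(i,j)$, are
\[
(\dot\beta_i-\beta_i\gamma_i)\,\df t\wedge\df x^i,\qquad (\dot\gamma_i+\gamma_i^2)\,\df t\wedge\df x^i,\qquad \gamma_i\beta_j\,\df x^i\wedge\df x^j .
\]
The Levi-Civita connection has $\beta_i=a^2H$ and $\gamma_i=H$. Let $a=t^{2/3}$, so that $\dot H=-\frac32H^2$, and change only two coefficients:
\[
\beta_x=\tfrac14a^2H,\qquad \gamma_x=-\tfrac12H .
\]
Subtracting the curvature of $\Pi$ from $\bM$ leaves exactly the four types of component in \eqref{Qeds}. In the same order, their coefficients are
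\[
\tfrac32H^2,\qquad \tfrac32a^2H^2,\qquad \tfrac34a^2H^2,\qquad -\tfrac34a^2H^2 .
\]
These agree with \eqref{Qeds} when $s=\frac23$ and $\mu/a^3=\frac94H^2$, that is, $\mu=1$. The field equations then give $p=0$ and $\kappa\rho=3H^2-\frac94H^2=\frac34H^2$.

\begin{theorem}\label{t6}
The Einstein-de Sitter metric is a complete solution of macroscopic gravity in which dust supplies one quarter of the critical density and pressureless back-reaction supplies the rest.
\end{theorem}

\section{Conclusion}\label{s8}

The curvature-like character of the known MG back-reaction comes from setting the electric part to zero. Under that assumption it holds on every geometry, and \eqref{new} is its general form for spherical, plane and hyperbolic symmetry. Without the assumption, the back-reaction can act as pressureless matter or produce any rotation curve. Theorem \ref{t4} shows that the equations then need a further closure condition before they can predict anything.

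Three questions remain open. First, we have not classified non-degenerate correlations. Theorem \ref{t5} excludes an effective cosmological constant only in the degenerate class. Second, we have solved the affine deformation equations only in Theorems \ref{t4} and \ref{t6}. Our necessary conditions hold for complete solutions as well, but the other new families are only shown to be admissible, like those of \cite{ai}, and the affine deformation equations may restrict them. Third, as in the earlier work on exact solutions, we have not shown that these correlations arise from averaging a microscopic solution of the Einstein equations.

\end{document}
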